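\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\MAT}[4]{\begin{bmatrix}#1&#2\\ #3&#4\end{bmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROPOSITION}[THEOREM]{Proposition}
\newtheorem{COROLLARY}[THEOREM]{Corollary}

\begin{document}

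\title[Lax matrices for general van Diejen--Toda chains]{Lax matrices and solution algorithms for van~Diejen--Toda chains with general boundary couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Lax pairs for the relativistic Toda chain with a van Diejen boundary interaction at each end. Each end carries five unrestricted couplings, covering both the Askey--Wilson type and the Morse type interactions. The spectral invariants form a complete set of integrals in involution. Every trajectory is obtained from a Riemann--Hilbert factorization and, when one end is free, from finite Toeplitz determinants. For the one-sided repulsive chains we also construct global action-angle variables, and we determine the scattering and the dual system. This extends the Lax representation and the solution algorithm found by Pusztai for a one-sided $1$-parameter subfamily.
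\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}
The relativistic Toda chain was introduced by Ruijsenaars \cite{R90}, who solved the open chain by an explicit action-angle map. Suris \cite{Su90} found integrable boundary terms for it, together with $2\times2$ Lax matrices depending on a spectral parameter. Van Diejen \cite{D94,D95} then obtained more general chains, with four couplings at each end, as limits of his difference Calogero--Moser systems. The one-sided quantum chain was diagonalized by van Diejen and Emsiz \cite{DE}.

Lax matrices are known for only a part of this family. Sklyanin's reflection equation \cite{Sk} has been applied to the relativistic chains attached to the classical and affine root systems, and to some of their deformations \cite{Su90,KT,IRST,LL24,LL25}. In the non-relativistic case it also produces the P\"oschl--Teller boundary terms \cite{KJC}. The recent papers \cite{Va,Zo,MZ} treat boundaries in other settings: long-range deformations, the elliptic Toda chain, and the one-particle van Diejen model. A characteristic feature of van Diejen's general boundary is a momentum independent term coupling the last two particles. As far as we know, the only Lax pair for a Toda chain with such a term is due to Pusztai \cite{Pu}. For a one-sided $1$-parameter subfamily he constructed a $2n\times2n$ Lax pair and a solution algorithm. He left open the involutivity of the spectral invariants, the action-angle variables, the scattering and the dual system, and he singled out Lax matrices for general couplings as the main problem. These questions are the subject of the present paper.

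To define the chains, fix an integer $n\geq3$. To the right end we attach five real couplings $(\eps,\alpha,\gamma,\mu,\nu)$ and the functions
\be\label{UVW}
\begin{gathered}
\xi(y)=y+\frac{\eps}{y},\qquad d(y)=y-\frac{\eps}{y},\qquad
U(y)=\frac{\gamma\xi+2\mu}{d^2},\qquad V(y)=\frac{\mu\xi+2\eps\gamma}{d^2},\\
W(y)=1+\frac{\alpha\xi+\nu}{d^2}+\frac{\mu^2+\gamma\mu\xi+\eps\gamma^2}{d^4}.
\end{gathered}
\ee
To the left end we attach five further couplings $(\bar\eps,\bar\alpha,\bar\gamma,\bar\mu,\bar\nu)$ and the corresponding functions $\bar U,\bar V,\bar W$. The phase space is the connected open set
\be\label{P}
P=\{(q,p)\in\bR^{2n}\mid e^{2q_n}>\eps,\ e^{-2q_1}>\bar\eps\},
\ee
with the canonical bracket $\{q_a,p_c\}=\delta_{a,c}$. Put $x_a=e^{p_a}$ and $y_a=e^{q_a}$, and let $w_a=y_{a+1}/y_a$ for $a<n$. The Hamiltonian is
\be\label{H}
H=\sum_{a=1}^n\big(x_av_a^++x_a^{-1}v_a^-\big)+U(y_n)+\frac{V(y_n)}{y_{n-1}}+\bar U(1/y_1)+y_2\bar V(1/y_1),
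\ee
where $v_a^+=1+w_{a-1}$ for $a\geq3$ and $v_a^-=1+w_a$ for $a\leq n-2$, whereas
\be\label{v}
\begin{aligned}
v_1^+&=\bar W(1/y_1)(1+\bar\eps y_1y_2),&\qquad v_n^-&=W(y_n)\Big(1+\frac{\eps}{y_{n-1}y_n}\Big),\\
v_2^+&=(1+w_1)(1+\bar\eps y_1y_2),& v_{n-1}^-&=(1+w_{n-1})\Big(1+\frac{\eps}{y_{n-1}y_n}\Big).
\end{aligned}
\ee
We write $\dot f=\{f,H\}$. Where the $v_a^\pm$ are positive, the form $\sum_a\ln(v_a^+/v_a^-)\,\dd q_a$ is closed. Hence the rapidities $\theta_a=p_a+\frac12\ln(v_a^+/v_a^-)$ are canonical momenta there, and the sum in \eqref{H} takes the familiar form $\sum_a2\cosh(\theta_a)(v_a^+v_a^-)^{1/2}$. The speed of light and the bulk coupling have been normalized to $1$ by rescaling momenta and time and by translating the positions.

We call an end \emph{free} if its five couplings vanish, and we call the chain \emph{one-sided} if its left end is free. The known boundary interactions are located as follows. We quote van Diejen's in the form in which they are printed in \cite{DE}.

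For $\eps=1$ we get the Askey--Wilson type boundary of \cite[Section 2]{DE}. In the operator given there, replace $T_a$ by $e^{p_a}$, replace $q^{x_a}$ by $(-1)^{n-a}e^{-q_a}$ and the remaining powers of $q$ by $1$, and absorb $w_+$ into $e^{p_n}$. The result is the one-sided Hamiltonian \eqref{H} with
\[
\gamma\pm\mu=\mp(t_0t_1t_2t_3)^{-1/2}\prod_{r=0}^3(1\mp t_r),\qquad d^4W=\prod_{r=0}^3(\xi-t_r-t_r^{-1}).
\]
The last condition determines $\alpha$ and $\nu$, because both sides are monic quartics in $\xi$ taking the values $(\gamma\pm\mu)^2$ at $\xi=\pm2$. The chain of type $D_n$ corresponds to the couplings $(1,0,0,0,0)$.

For $\eps=0$ we get the Morse type boundary
\[
W=1+\frac{\alpha}{y}+\frac{\nu}{y^2}+\frac{\gamma\mu}{y^3}+\frac{\mu^2}{y^4},\qquad U=\frac{\gamma}{y}+\frac{2\mu}{y^2},\qquad V=\frac{\mu}{y},
\]
which contains the one in \cite[Section 7]{DE} under the same substitution. Suris' type-I boundary is the case $\mu=0$, $\alpha=\gamma$. Finally, the one-sided chain with
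\be\label{Pusztai}
(\eps,\alpha,\gamma,\mu,\nu)=(0,0,0,\kappa,1+\kappa^2)
\ee
has $H=2H_\kappa$, where $H_\kappa$ is the Hamiltonian of \cite{Pu} at $\beta=1$.

The paper is organized as follows. In Section~\ref{S:dyn} we discuss completeness and place each boundary particle on a cubic surface. In Section~\ref{S:Lax} we show that this surface carries a solution of the reflection equation. This gives the main results, valid for all values of the ten couplings: an explicit $2\times2$ Lax pair with spectral parameter (Theorem~\ref{T:Lax}) and $n$ independent spectral invariants in involution (Theorem~\ref{T:Liouville}). Section~\ref{S:sol} contains two solution algorithms, again without restriction on the couplings or the initial data. The first applies to every chain (Theorem~\ref{T:RH}), and the second solves the one-sided chains in closed form (Theorem~\ref{T:Toeplitz}). In Section~\ref{S:AA} we construct global action-angle variables for the one-sided repulsive chains (Theorem~\ref{T:AA}) and derive their scattering and their duals. For the subfamily \eqref{Pusztai} this answers the questions of \cite{Pu} listed above. We also show that its flow is incomplete for $\kappa<0$, as the numerical experiments mentioned in \cite{Pu} suggested. Section~\ref{S:disc} describes what remains open.

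\section{The dynamics}\label{S:dyn}

\subsection{Completeness}
We call the right end \emph{repulsive} if its five couplings are non-negative and $(\alpha,\gamma,\mu,\nu)\neq0$, and likewise for the left end. Outside this subsection, the notion is needed only in Section~\ref{S:AA}.

\begin{PROPOSITION}\label{P:complete}
Suppose that each end is free or repulsive. Then the functions $x_a^{\pm1}$, $w_1,\dots,w_{n-1}$, and the function $1/d$ belonging to each repulsive end, are bounded on every level set of $H$. The flow of $H$ is complete.
\end{PROPOSITION}

\begin{proof}
All terms of \eqref{H} are non-negative and $v_a^\pm\geq1$. Hence $x_a^{\pm1}\leq H$ and $v_a^\pm\leq H^2$, which bounds the $w_a$. Since $\xi\geq d>0$, at the right end we have
\[
\frac{\alpha+\gamma}{d}+\frac{2\mu+\nu}{d^2}\leq W+U\leq H^2+H,
\]
and similarly at the left end. Finally $|\dot q_a|=|x_av_a^+-x_a^{-1}v_a^-|\leq H$. So on a bounded time interval a trajectory stays in a compact subset of $P$.
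\end{proof}

\subsection{Boundary variables}
Consider one canonical pair $(q,p)$, with $x=e^p$, $y=e^q$ and $y^2>\eps$. Besides $\xi=\xi(y)$ we introduce
\be\label{eta-h}
\eta=xy+\frac{\eps W(y)}{xy}+V(y),\qquad h=x+\frac{W(y)}{x}+U(y).
\ee

\begin{LEMMA}\label{L:cubic}
The functions $\xi,\eta,h$ satisfy
\begin{gather}
\xi^2+\eta^2+\eps h^2-\xi\eta h+\alpha\xi+\gamma\eta+\mu h+\nu-4\eps=0,\label{cubic}\\
\{\xi,\eta\}=\xi\eta-\mu-2\eps h.\label{xi-eta}
\end{gather}
The bracket \eqref{xi-eta} is non-zero on a dense open set. Moreover, $x$ and $y$ are smooth functions of $(\xi,\eta,h)$.
\end{LEMMA}

\begin{proof}
From $d^2=\xi^2-4\eps$ we get $2V-\xi U+\gamma=0$ and $2\eps U-\xi V+\mu=0$. Thus the left hand side of \eqref{cubic}, as a quadratic polynomial in $(\eta,h)$, is stationary at $(V,U)$. Its value there is $d^2+\alpha\xi+\nu+(\gamma V+\mu U)/2=d^2W$. With $\tilde\eta=\eta-V$ and $\tilde h=h-U$ it therefore equals
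\[
(\tilde\eta-y\tilde h)(\tilde\eta-\eps\tilde h/y)+d^2W.
\]
By \eqref{eta-h} the two factors are $-dW/x$ and $xd$, which proves \eqref{cubic}. Next,
\[
\{\xi,\eta\}=\Big(xy-\frac{\eps W}{xy}\Big)d=\xi\tilde\eta-2\eps\tilde h=\xi\eta-\mu-2\eps h,
\]
and for each $y$ this vanishes for at most one $x>0$. Finally, $y$ is the larger of the two distinct roots of $y^2-\xi y+\eps$, and $x=(\tilde\eta-\eps\tilde h/y)/d$.
\end{proof}

Let $(\xi_n,\eta_n,h_n)$ be these functions evaluated at $(x_n,y_n)$. Let $(\bar\xi_1,\bar\eta_1,h_1)$ be the same functions formed with the barred couplings and evaluated at $(1/x_1,1/y_1)$. For $1<a<n$ put
\[
\xi_a=y_a,\quad \eta_a=x_ay_a,\quad \bar\xi_a=1/y_a,\quad \bar\eta_a=1/(x_ay_a),\quad h_a=x_a+1/x_a.
\]
Multiplying out \eqref{v}, we find
\be\label{H2}
H=\sum_{a=1}^nh_a+\sum_{a=2}^n(\bar\xi_{a-1}\eta_a+\bar\eta_{a-1}\xi_a)+\bar\eps\xi_2\eta_2+\eps\bar\xi_{n-1}\bar\eta_{n-1}.
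\ee

\section{Lax matrices}\label{S:Lax}

\subsection{Algebraic preliminaries}
Let $z$ be a spectral parameter, and set $X=z+z^{-1}$ and $\Delta=z-z^{-1}$. For a scalar function we write $f^*(z)=f(1/z)$, and for a $2\times2$ matrix function we write $M^\dagger(z)=M(1/z)^T$. The matrix units are denoted by $E_{ij}$.

For $k\geq1$ let $\cK_k$ be the affine space of real Laurent polynomial matrices with $K^\dagger=-K$ of the form
\be\label{Kform}
K=\MAT{B}{A}{-A^*}{C},\qquad
\begin{aligned}
B&=z^{k+1}-hz^k+\text{lower powers},\\
A&=\xi z^{k+1}+\dots+\eta z^{-k},\\
C&=ez^{k+1}+\text{lower powers}.
\end{aligned}
\ee
We call $(h,\xi,\eta,e)$ the \emph{leading data} of $K$. Since $B^*=-B$ and $C^*=-C$, both $B/\Delta$ and $C/\Delta$ are polynomials in $X$.

In the bulk we use the usual local matrix of the relativistic Toda chain (cf.\ \cite{Su90,KT}), in the gauge
\be\label{ell}
L(z;x,y)=\MAT{z-x}{z/y}{-xy}{0},\qquad \ell=x^{-1/2}L.
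\ee
It satisfies $\det\ell=z$ and $\ell(z;1/x,1/y)=-z\,\ell^\dagger(z;x,y)$. For $K\in\cK_k$, the \emph{dressed} matrix $K'=-\ell K\ell^\dagger$ has the entries
\be\label{dress}
\begin{gathered}
B'=\Big(X-x-\frac1x\Big)B-\frac{(1-x/z)A-(1-xz)A^*}{xy}-\frac{C}{xy^2},\\
A'=y(z-x)B-zA^*,\qquad C'=-xy^2B.
\end{gathered}
\ee
Hence $K'\in\cK_{k+1}$ and $\det K'=\det K$, and the leading data of $K'$ are
\be\label{data}
\Big(h+x+\frac1x+\frac{\xi}{xy}+\frac{\eta}{y}+\frac{e}{xy^2},\ y,\ xy,\ 0\Big).
\ee

The key object is the \emph{boundary matrix}. It is the element of $\cK_1$ with entries
\be\label{Kb}
B=\Delta(X-h),\qquad A=\Delta(\xi z-\eta)-\alpha-\gamma z,\qquad C=\Delta(\eps X+\mu+\eps h-\xi\eta),
\ee
where $\xi,\eta,h$ are as in Lemma~\ref{L:cubic}. Its leading data are $(h,\xi,\eta,\eps)$. We have
\[
AA^*=\alpha^2+\gamma^2+\alpha\gamma X+\Delta^2(\xi\eta X-\xi^2-\eta^2-\alpha\xi-\gamma\eta).
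\]
Therefore the cubic equation \eqref{cubic} says precisely that the determinant $BC+AA^*$ equals
\be\label{R}
R(X)=\alpha^2+\gamma^2+\alpha\gamma X+(X^2-4)\big(\eps(X^2-4)+\mu X+\nu\big).
\ee

Let $K_n$ be the boundary matrix at $(x_n,y_n)$, and let $\bar K_1$ be the boundary matrix with barred couplings at $(1/x_1,1/y_1)$. Write $L_a$ and $\ell_a$ for the matrices \eqref{ell} at $(x_a,y_a)$, and define
\be\label{Ka}
K_a=-\ell_aK_{a+1}\ell_a^\dagger,\qquad \bar K_a=-\ell_a^\dagger\bar K_{a-1}\ell_a\qquad(1<a<n).
\ee
Note that $\bar K_a$ is $\bar K_{a-1}$ dressed with $\ell(z;1/x_a,1/y_a)$. Our \emph{Lax matrices} are
\be\label{cL}
\cL_a=K_a\bar K_{a-1}\qquad(2\leq a\leq n).
\ee
They are conjugate to each other, since
\be\label{inter}
\cL_aL_a=L_a\cL_{a+1}\qquad(1<a<n).
\ee
Their common determinant is $R\bar R$, where $\bar R$ is \eqref{R} with barred couplings. Their common trace $T(z)$ satisfies $T^*=T$.

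For each $a$, the pair $(K_a,\bar K_{a-1})$ determines the point of $P$ by smooth operations. Indeed, for $a<n$ we read off $x_a$ and $y_a$ from \eqref{data} and then undo the dressing. At $K_n$ we use Lemma~\ref{L:cubic}. The same applies on the left.

For $2\leq a\leq n$ put $e=\eps\delta_{a,n}$ and $\bar e=\bar\eps\delta_{a,2}$, so that $e\bar e=0$. Define
\be\label{sigma}
\sigma_a=\xi_a+e\bar\xi_{a-1},\quad \chi_a=\eta_a+e\bar\eta_{a-1},\quad
\bar\sigma_a=\bar\xi_{a-1}+\bar e\xi_a,\quad \bar\chi_a=\bar\eta_{a-1}+\bar e\eta_a.
\ee

\begin{LEMMA}\label{L:exp}
As $z\to\infty$ we have $T=z^{n+2}-Hz^{n+1}+O(z^n)$. Moreover, up to lower powers of $z$ in each entry,
\be\label{exp}
\cL_a(z)\simeq z^{n+1}\MAT{z}{\bar\sigma_az}{-\chi_a}{-\chi_a\bar\sigma_a},\qquad
\cL_a(1/z)\simeq z^{n+1}\MAT{z}{-\bar\chi_a}{\sigma_az}{-\sigma_a\bar\chi_a}.
\ee
\end{LEMMA}

\begin{proof}
We have $K_a\in\cK_{n-a+1}$ and $\bar K_{a-1}\in\cK_{a-1}$. Denote their leading data by $(h,\xi,\eta,e)$ and $(\bar h,\bar\xi,\bar\eta,\bar e)$. Then
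\[
\cL_a=\MAT{B\bar B-A\bar A^*}{B\bar A+A\bar C}{-A^*\bar B-C\bar A^*}{C\bar C-A^*\bar A}.
\]
At least one of the two factors is a dressed matrix. So the formula for $C'$ in \eqref{dress} gives $C\bar C=-(e\bar\xi\bar\eta+\bar e\xi\eta)z^{n+1}+O(z^n)$. Now \eqref{exp} follows from \eqref{Kform}. The coefficient of $-z^{n+1}$ in the trace is
\[
h+\bar h+\xi\bar\eta+\eta\bar\xi+e\bar\xi\bar\eta+\bar e\xi\eta,
\]
which equals \eqref{H2} by repeated use of \eqref{data}.
\end{proof}

\subsection{Reflection equation}
We let the trigonometric $r$-matrix act on $2\times2$ matrices by
\be\label{r}
r_{z,u}(Y)=\frac1{u-z}\MAT{\frac{z+u}4(Y_{11}-Y_{22})}{zY_{12}}{uY_{21}}{\frac{z+u}4(Y_{22}-Y_{11})}.
\ee
Directly from the definition,
\be\label{rsym}
\tr\big(Y'r_{z,u}(Y)\big)=-\tr\big(Yr_{u,z}(Y')\big),\qquad r_{1/z,u}(Y)^T=-r_{z,1/u}(Y^T).
\ee
The local matrix obeys Sklyanin's quadratic bracket: for every constant matrix $N$,
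\be\label{RLL}
\{\ell(z),\tr(\ell(u)N)\}=r_{z,u}(\ell(u)N)\,\ell(z)-\ell(z)\,r_{z,u}(N\ell(u)).
\ee
Indeed, taking $N=E_{ij}$ one finds that \eqref{RLL} states that, up to antisymmetry, the only non-zero brackets of entries are
\[
\{\ell_{12}(z),\ell_{11}(u)\}=\frac{u+x}{2\sqrt x}\,\ell_{12}(z),\qquad
\{\ell_{21}(z),\ell_{11}(u)\}=-\frac{u+x}{2\sqrt x}\,\ell_{21}(z).
\]
This is immediate from $\{y,x\}=xy$.

For fixed $u$ and for matrices $M,N$ independent of $z$, set
\[
Q[M,N](z)=r_{z,u}(MN)+r_{z,1/u}(M^TN^T).
\]
By \eqref{rsym} we have
\be\label{Qdag}
Q[M,N]^\dagger=-Q[N,M].
\ee
We call a phase space dependent matrix $K=-K^\dagger$ a \emph{reflection matrix} if, for every constant matrix $N$,
\be\label{RE}
\{K(z),\tr(K(u)N)\}=Q(z)K(z)+K(z)Q^\dagger(z),\qquad Q=Q[K(u),N].
\ee
This is a form of the classical reflection equation. By the Leibniz rule, $N$ may be replaced by any matrix whose entries Poisson commute with those of $K$. The next lemma is the classical version of Sklyanin's dressing property \cite{Sk}.

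\begin{LEMMA}\label{L:dress}
If a reflection matrix $K$ Poisson commutes with $x$ and $y$, then $K'=-\ell K\ell^\dagger$ is a reflection matrix.
\end{LEMMA}

\begin{proof}
Let $f=\tr(K'(u)N)$. Then $f=\tr(K(u)N')$ with $N'=-\ell(1/u)^TN\ell(u)$. Put $Q=Q[K(u),N']$ and $Q'=Q[K'(u),N]$, so that $\{K,f\}=QK+KQ^\dagger$. We also have
\[
f=-\tr\big(\ell(u)K(u)\ell(1/u)^TN\big)=-\tr\big(\ell(1/u)K(u)^T\ell(u)^TN^T\big).
\]
Apply \eqref{RLL} to the factor $\ell(u)$ in the first expression and to the factor $\ell(1/u)$ in the second. Adding the two contributions gives $\{\ell,f\}=Q'\ell-\ell Q$. Hence the terms containing $Q$ cancel in $\{K',f\}$, and $Q'K'+K'(Q')^\dagger$ remains.
\end{proof}

\begin{PROPOSITION}\label{P:RE}
For all values of the couplings, the boundary matrix \eqref{Kb} is a reflection matrix.
\end{PROPOSITION}

\begin{proof}
We show that the right hand side of \eqref{RE} defines a bivector field on the seven-dimensional space $\cK_1$ which annihilates the five couplings. A single bracket then remains to be checked.

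Take a real $u\neq0,\pm1$ and a real matrix $N$. Regard $f=\tr(K(u)N)$ as a function on $\cK_1$, and put
\[
Z_f=QK+KQ^\dagger=Q[K(u),N]\,K-K\,Q[N,K(u)].
\]
Clearly $Z_f^\dagger=-Z_f$. The singular part of $r_{z,u}(Y)$ at $z=u$ is $u(Y-\frac12\tr Y)/(u-z)$, so the singular parts of the two terms of $Z_f$ cancel there. By symmetry there is no pole at $z=1/u$ either. Thus $Z_f$ is a Laurent polynomial. Since $\tr Q=0$, we have
\be\label{Z}
\begin{aligned}
(Z_f)_{11}&=(Q_{11}+Q_{11}^*)B-Q_{12}A^*+Q_{12}^*A,\\
(Z_f)_{12}&=(Q_{11}-Q_{11}^*)A+Q_{12}C+Q_{21}^*B.
\end{aligned}
\ee
By \eqref{r}, $Q$ is regular at $0$ and at $\infty$, with
\[
Q_{12}(0)=0,\qquad Q_{21}(\infty)=0,\qquad Q_{11}(0)+Q_{11}(\infty)=0.
\]
Hence $Z_f=O(z^2)$ and $(Z_f)_{11}=O(z)$ at $\infty$, while $(Z_f)_{12}=O(z^{-1})$ at $0$. So $Z_f$ is a vector field on $\cK_1$.

Let $g=\tr(K(z)M)$ be a second function of the same kind. Put
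\[
Y_1=K(u)N,\quad Y_{-1}=K(u)^TN^T,\quad Y'_1=K(z)M,\quad Y'_{-1}=K(z)^TM^T.
\]
For $z\neq u^{\pm1}$, the derivative of $g$ along $Z_f$ is
\[
Z_f[g]=\sum_{i,j=\pm1}\tr\big(Y'_i\,r_{z^i,u^j}(Y_j)\big).
\]
By \eqref{rsym} we get $Z_f[g]=-Z_g[f]$, and by continuity this holds for $z=u^{\pm1}$ too. The differentials of these functions span the cotangent spaces of $\cK_1$. So there is a unique bivector field $\Pi$ on $\cK_1$ with $\Pi(\dd g,\dd f)=Z_f[g]$.

Every element of $\cK_1$ can be written uniquely in the form \eqref{Kb}. Thus $(\xi,\eta,h,\eps,\alpha,\gamma,\mu)$ are coordinates on $\cK_1$. Define the function $\nu$ on $\cK_1$ by \eqref{cubic}, so that $\det K=R(X)$ identically. As $Q$ is traceless, $Z_f$ annihilates $\det K$. It also annihilates $K(\pm1)$, because $QJ+JQ^T=(\tr Q)J$ for every skew-symmetric $2\times2$ matrix $J$. Since $A(\pm1)=-\alpha\mp\gamma$, it follows that $Z_f$ annihilates $\alpha$ and $\gamma$, and then $\eps,\mu,\nu$ by \eqref{R}. So the differentials of these five functions lie in the kernel of $\Pi$.

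Now take $N=E_{21}$, so that $f=A(u)$. Then
\be\label{Q21}
Q_{11}=\frac{A(u)}4\Big(\frac{z+u}{u-z}-\frac{zu+1}{1-zu}\Big),\qquad Q_{12}=\frac{zuB(u)}{1-zu},\qquad Q_{21}=\frac{uC(u)}{u-z}.
\ee
Here $Q_{11}^*=Q_{11}$. The coefficient of $z^2$ in $(Z_f)_{12}$ is therefore
\[
\Pi(\dd\xi,\dd A(u))=C(u)-\eps B(u)=(u-u^{-1})(\mu+2\eps h-\xi\eta).
\]
By \eqref{Kb}, the left hand side is $-(u-u^{-1})\Pi(\dd\xi,\dd\eta)$. Hence $\Pi(\dd\xi,\dd\eta)=\xi\eta-\mu-2\eps h$.

Finally, compare $\Pi$ with the push-forward of the canonical bivector under the map $(q,p)\mapsto K$. Both annihilate $\dd\eps,\dd\alpha,\dd\gamma,\dd\mu,\dd\nu$, and by \eqref{xi-eta} they agree on $(\dd\xi,\dd\eta)$. These seven differentials form a basis wherever $\partial\nu/\partial h=\xi\eta-\mu-2\eps h$ is non-zero. By Lemma~\ref{L:cubic} this holds for a dense set of $(q,p)$. So the two bivectors agree for all $(q,p)$. This is \eqref{RE} for real $u\neq0,\pm1$, and both sides of \eqref{RE} are rational in $u$.
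\end{proof}

For $\eps=\mu=0$, formula \eqref{dress} shows that the boundary matrix is the dressing of the constant matrix with $B=\Delta$, $A=\gamma+\alpha z$ and $C=\nu\Delta$. This is the familiar case of a constant solution of the reflection equation. For $\eps=1$, equation \eqref{cubic} is the Fricke cubic, the classical limit of the Askey--Wilson algebra (cf.\ \cite{Ob}). It is known that this algebra yields operator valued solutions of the quantum reflection equation \cite{Ba,ACK}, and Proposition~\ref{P:RE} is a classical counterpart of that fact. The link with van Diejen's boundary terms is provided by the Darboux chart \eqref{eta-h}.

\subsection{Lax equation and integrability}
With the functions \eqref{sigma} we define
\be\label{cA}
\cA_a(z)=\MAT{\omega_a-\Delta/2}{-\bar\sigma_az-\bar\chi_a}{\chi_a+\sigma_a/z}{\Delta/2-\omega_a},\qquad
\omega_a=\frac{\sigma_a\bar\chi_a-\chi_a\bar\sigma_a}2.
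\ee

\begin{THEOREM}\label{T:Lax}
Let the ten couplings be arbitrary, and let $2\leq a\leq n$. Hamilton's equations for \eqref{H} are equivalent to
\be\label{triad}
\dot K_a=\cA_aK_a+K_a\cA_a^\dagger,\qquad \dot{\bar K}_{a-1}=-\cA_a^\dagger\bar K_{a-1}-\bar K_{a-1}\cA_a.
\ee
In particular, the matrices \eqref{cL} and \eqref{cA} obey the Lax equation
\be\label{Lax}
\dot\cL_a=[\cA_a,\cL_a].
\ee
\end{THEOREM}

\begin{proof}
We drop the indices. The map $(q,p)\mapsto(-q,-p)$ is canonical. So by Proposition~\ref{P:RE} and Lemma~\ref{L:dress}, both $K$ and $\bar K$ are reflection matrices. They depend on disjoint sets of particles, and $T(u)=\tr(K(u)\bar K(u))$. Hence \eqref{RE} and \eqref{Qdag} give
\be\label{KT}
\{K,T(u)\}=QK+KQ^\dagger,\qquad \{\bar K,T(u)\}=-Q^\dagger\bar K-\bar KQ,
\ee
where
\[
Q=Q[K(u),\bar K(u)]=r_{z,u}(\cL(u))+r_{z,1/u}(\cL(1/u)).
\]
Expand at $u=\infty$ with $z$ fixed. By Lemma~\ref{L:exp} and $\cL_{11}-\cL_{22}=T-2\cL_{22}$, we have, modulo $O(u^n)$,
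\begin{align*}
4Q_{11}&=\Big(1+\frac{2z}u\Big)\big(u^{n+2}+(2\chi\bar\sigma-H)u^{n+1}\big)
-\Big(1+\frac2{zu}\Big)\big(u^{n+2}+(2\sigma\bar\chi-H)u^{n+1}\big),\\
Q_{12}&=(\bar\sigma z+\bar\chi)u^{n+1},\qquad Q_{21}=-(\chi+\sigma/z)u^{n+1}.
\end{align*}
That is, $Q=-u^{n+1}\cA+O(u^n)$. The coefficient of $u^{n+1}$ in $T(u)$ is $-H$, so \eqref{KT} yields \eqref{triad}, and \eqref{Lax} follows. Conversely, the point of $P$ is a smooth function of $(K,\bar K)$. So the equations \eqref{triad} determine its velocity.
\end{proof}

Write $T=\sum_{k\geq0}(-1)^kH_kz^{n+2-k}$, so that $H_1=H$.

\begin{THEOREM}\label{T:Liouville}
For all values of the couplings, the functions $H_k$ are in involution, and $H_1,\dots,H_n$ are independent on a dense open subset of $P$.
\end{THEOREM}

\begin{proof}
By \eqref{KT} we have $\{\cL_a(z),T(u)\}=[Q,\cL_a(z)]$. Taking the trace gives $\{T(z),T(u)\}=0$.

For independence, view $T$ as a Laurent polynomial in $z,x_1,\dots,x_n$, and give each of these variables degree $1$. Let $\mathbf e=(1,0)^T$ and $\mathbf g=(1,\bar\eps y_1)^T$. The matrix
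\[
L_a=z\,\mathbf e\,(1,1/y_a)-x_a(1,y_a)^T\mathbf e^T
\]
is homogeneous of degree $1$. The top degree parts of $-L_a^\dagger/x_a$, of $K_n\mathbf e$ and of $\bar K_1$ are, respectively,
\[
\mathbf e\,(1,y_a),\qquad zL_n\mathbf e,\qquad zM,\qquad\text{where}\quad
M=z\MAT{1}{\bar\xi_1}{0}{\bar\eps}-x_1\bar W(1/y_1)\,\mathbf g\mathbf g^T.
\]
The whole of $K_n$ has degree $2$. It follows that $T=\tr(K_2\bar K_1)$ has degree $n+2$, with top part
\[
z^2\,(1,y_2)\,ML_2\cdots L_n\,\mathbf e.
\]
So for $k\leq n$ the function $H_k$ has degree at most $k$ in the $x_a$, and its part of degree $k$ is multilinear. The coefficient of $x_{n-k+1}\cdots x_n$ in $H_k$ is $v^+_{n-k+1}$ for $k<n$, and it is $(1+\bar\eps y_1y_2)v_1^+$ for $k=n$. For generic $q$ none of these coefficients vanishes.

Order the monomials by degree, and then lexicographically with $x_n>\dots>x_1$. For generic $q$ the leading monomials of $H_1,\dots,H_n$ are $x_n,\ x_{n-1}x_n,\ \dots,\ x_1\cdots x_n$. Their exponent vectors are linearly independent, so their product occurs in $\det[\partial H_k/\partial p_a]$ with non-zero coefficient. This determinant is analytic on the connected set $P$, and the claim follows.
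\end{proof}

The identities \eqref{triad}--\eqref{KT} are rational in the $x_a$, the $y_a$ and the couplings. They therefore hold for complex couplings as well.

\section{Solution algorithms}\label{S:sol}

\subsection{Factorization method}
In \cite[Theorem 4.2]{Pu} the trajectories of \eqref{Pusztai} are read off from the $LDU$ factorization of a matrix exponential. In the presence of a spectral parameter the natural substitute is a Riemann--Hilbert problem, as in the general scheme of \cite{RS}.

Fix $2\leq a\leq n$, write $K=K_a$ and $\bar K=\bar K_{a-1}$, and drop the index $a$ elsewhere. Consider a trajectory with maximal interval of existence $I\ni0$. Both $T$ and $\det\cL=R\bar R$ are constant along it. As polynomials in $X$, the product $R\bar R$ has degree at most $8$, and $T^2$ has degree $2n+4\geq10$. So we can choose a union $\bD$ of two disjoint open discs about $0$ and $\infty$ in the Riemann sphere such that $|4R\bar R|<|T|^2$ on $\bD\setminus\{0,\infty\}$. On this punctured set we define, with the principal square root,
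\be\label{cY}
\cY=-\Delta\Big(1-\frac{4R\bar R}{T^2}\Big)^{-1/2}\Big(\frac{\cL}{T}-\frac12\Big).
\ee
We write $\cY(t)$, $K(t)$ and so on for the values at time $t$, suppressing $z$.

\begin{THEOREM}\label{T:RH}
Let the couplings and the initial point be arbitrary. For each $t\in I$ there are holomorphic maps $G\colon\bC\setminus\{0\}\to SL_2(\bC)$ and $\Phi\colon\bD\to SL_2(\bC)$ such that
\be\label{fact}
e^{t\cY(0)}=\Phi^{-1}G\qquad\text{on }\bD\setminus\{0,\infty\},
\ee
where $\Phi|_{z=\infty}$ is upper triangular, $\Phi|_{z=0}$ is lower triangular, and the product of their $(1,1)$ entries is $1$. The pair $(G,\Phi)$ is unique up to a common sign. The trajectory is determined by
\be\label{Kt}
K(t)=GK(0)G^\dagger,\qquad \bar K(t)=(G^\dagger)^{-1}\bar K(0)G^{-1}.
\ee
\end{THEOREM}

\begin{proof}
Let $G$ solve $\dot G=\cA(t)G$ with $G=1$ at $t=0$. It is holomorphic in $z\neq0$ and has determinant $1$. Equations \eqref{triad} give \eqref{Kt}. Hence $\cL(t)=G\cL(0)G^{-1}$, and so $\cY(t)=G\cY(0)G^{-1}$. Therefore $\Phi=Ge^{-t\cY(0)}$ satisfies
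\be\label{Phi}
\dot\Phi=(\cA(t)-\cY(t))\Phi,\qquad \Phi|_{t=0}=1.
\ee
The square root in \eqref{cY} is $1+O(X^{-2})$. So Lemma~\ref{L:exp} gives
\begin{align*}
\cY_{11}&=-\tfrac12\Delta-\chi\bar\sigma+O(z^{-1}),&\cY_{12}&=-\bar\sigma z+O(1),&\cY_{21}&=\chi+O(z^{-1})&&(z\to\infty),\\
\cY_{11}&=-\tfrac12\Delta+\sigma\bar\chi+O(z),&\cY_{12}&=-\bar\chi+O(z),&\cY_{21}&=\sigma/z+O(1)&&(z\to0).
\end{align*}
Comparing with \eqref{cA}, we see that the traceless matrix $\cA-\cY$ is holomorphic on all of $\bD$. It is upper triangular at $\infty$ and lower triangular at $0$. Its $(1,1)$ entries at these two points are $\pm(\sigma\bar\chi+\chi\bar\sigma)/2$, so they add up to zero. By \eqref{Phi}, $\Phi$ has the stated properties.

If $(G',\Phi')$ is another solution, then $G'G^{-1}=\Phi'\Phi^{-1}$ extends holomorphically to the sphere, so it is constant. This constant is both upper and lower triangular, it has determinant $1$, and the square of its $(1,1)$ entry is $1$. Hence it is $\pm1$.
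\end{proof}

\subsection{Determinant formulas}
From now on the chain is one-sided. The couplings at the right end are still arbitrary. In this case $\bar K_1=-\ell_1^\dagger\bar K_0\ell_1$ with $\bar K_0=\Delta E_{11}$. So we can perform one more dressing and put
\be\label{K1}
K_1=-\ell_1K_2\ell_1^\dagger=\MAT{B}{A}{-A^*}{C}\in\cK_n,\qquad
\cL_1=K_1\bar K_0=\Delta\MAT{B}{0}{-A^*}{0}.
\ee
In the rest of the paper, $A,B,C$ denote the entries of the reflection matrix $K_1$. We write $B=\Delta\,b(X)$, where $b$ is monic of degree $n$. Then $T=\Delta^2b(X)$, so $B$ is conserved and $H$ is the sum of the roots of $b$.

Relations \eqref{inter} and \eqref{exp} hold for $a=1$ too, with $\sigma_1=y_1$, $\chi_1=x_1y_1$ and $\bar\sigma_1=\bar\chi_1=0$. So does the first equation in \eqref{triad}, by the same proof. Its $(2,1)$ entry reads
\be\label{Adot}
\dot A^*=\Delta A^*-(\chi_1+\sigma_1/z)B.
\ee
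For $f$ holomorphic on $\bC\setminus\{0\}$ we define
\be\label{moments}
\langle f\rangle=\sum_{B(\zeta)=0}\Res_{z=\zeta}\frac{f(z)A^*(z)}{zB(z)},\qquad c_j=\langle z^j\rangle\quad(j\in\mathbb Z).
\ee
Multiple zeros of $B$ are allowed. Put $\tau_0=\tau_0'=1$ and
\be\label{tau}
\tau_k=(-1)^{k(k-1)/2}\det[c_{i-j}]_{i,j=1}^k,\qquad \tau_k'=(-1)^{k(k-1)/2}\det[c_{1+i-j}]_{i,j=1}^k.
\ee

\begin{THEOREM}\label{T:Toeplitz}
Along every trajectory of a one-sided chain we have
\be\label{ct}
c_j(t)=\big\langle z^je^{t(z-1/z)}\big\rangle_0,
\ee
where $\langle\cdot\rangle_0$ is formed with the initial data. At every point of $P$,
\be\label{sol1}
e^{q_a}=\frac{\tau_a}{\tau_{a-1}},\qquad e^{q_a+p_a}=\frac{\tau'_a}{\tau'_{a-1}}\qquad(1\leq a<n),
\ee
whereas
\be\label{sol2}
\xi_n+\frac{\eps}{y_{n-1}}=\frac{\tau_n}{\tau_{n-1}},\qquad \eta_n+\frac{\eps}{x_{n-1}y_{n-1}}=\frac{\tau_n'}{\tau_{n-1}'}.
\ee
Together with the value of $H$, these equations determine the point of $P$.
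\end{THEOREM}

\begin{proof}
The term containing $B$ in \eqref{Adot} does not contribute to the residues. Hence $\langle fe^{-t\Delta}\rangle$ is constant along the trajectory for every $f$, which gives \eqref{ct}.

For $1\leq a\leq n$ put $m_a=-(\cL_a)_{21}/(\cL_a)_{11}$, so that $m_1=A^*/B$. By \eqref{exp},
\be\label{m}
m_a=\chi_a/z+O(z^{-2})\quad(z\to\infty),\qquad m_a=-\sigma_a+O(z)\quad(z\to0).
\ee
Over the field of rational functions of $z$, the matrix $\cL_a$ has rank one, and its left kernel is spanned by $(m_a,1)$. By \eqref{inter}, the row vector $(m_a,1)L_a$ is proportional to $(m_{a+1},1)$. Its second component is $zm_a/y_a$. So for $0\leq k<n$ we obtain
\[
(m_1,1)L_1\cdots L_k=\frac{z^km_1\cdots m_k}{y_1\cdots y_k}\,(m_{k+1},1).
\]
Let $\pi_k$ be the $(1,1)$ entry of $L_1\cdots L_k$, a monic polynomial of degree $k$. Comparing first components, we see that $m_1\pi_k$ differs by a polynomial from
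\[
g_k=\frac{z^km_1\cdots m_{k+1}}{y_1\cdots y_k}.
\]
Recall that $\sigma_a=y_a$ and $\chi_a=x_ay_a$ for $a<n$. By \eqref{m},
\[
g_k=x_1\cdots x_k\chi_{k+1}z^{-1}+O(z^{-2})\ \text{ at }\infty,\qquad
g_k=(-1)^{k+1}\sigma_{k+1}z^k+O(z^{k+1})\ \text{ at }0.
\]
By the residue theorem, $\langle z^{-j}\pi_k\rangle$ is the coefficient of $z^j$ in the expansion of $g_k$ at $\infty$, minus the same coefficient at $0$. Thus
\[
\langle z\pi_k\rangle=x_1\cdots x_k\chi_{k+1},\qquad
\langle z^{-j}\pi_k\rangle=0\quad(0\leq j<k),\qquad
\langle z^{-k}\pi_k\rangle=(-1)^k\sigma_{k+1}.
\]
In the determinants of size $k+1$ in \eqref{tau}, row operations replace $z^k$ by $\pi_k$ in the last row. Expanding along that row gives
\[
\tau_{k+1}=\sigma_{k+1}\tau_k,\qquad \tau'_{k+1}=x_1\cdots x_k\chi_{k+1}\tau_k.
\]
Hence $\tau_k=\sigma_1\cdots\sigma_k$ and $\tau'_k=\chi_1\cdots\chi_k$ for $k\leq n$, which proves \eqref{sol1} and \eqref{sol2}. Finally, \eqref{H2} gives $h_n$, and Lemma~\ref{L:cubic} gives $(q_n,p_n)$.
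\end{proof}

The use of moments goes back to Moser \cite{Mo}. For the relativistic chain with two free ends it appears in \cite{KMZ,CKA}. To compare with \cite{Pu}, let $\cC$ be the companion matrix of the polynomial $z^{n+1}B$, defined by $z\mathbf z\equiv\cC\mathbf z$ modulo $B$, where $\mathbf z=(1,z,\dots,z^{2n+1})^T$. Then \eqref{ct} gives
\[
[c_{i-j}(t)]_{i,j=1}^{2n+2}=e^{t(\cC-\cC^{-1})}\,[c_{i-j}(0)]_{i,j=1}^{2n+2}.
\]
So, for all values of the five couplings, the positions again come from the leading principal minors of an exponential matrix flow.

\section{Action-angle variables}\label{S:AA}

\subsection{Spectral data}
We continue with the one-sided chains. Put $w_n=1/y_n$ and $w=(w_1,\dots,w_n)$, and note that $1/d(y_n)=w_n/(1-\eps w_n^2)$.

\begin{LEMMA}\label{L:poly}
The coefficients of $b$ are polynomials in the $x_a^{\pm1}$, the $w_a$ and $1/d(y_n)$. At $w=0$ we have $b(X)=\prod_{a}(X-2\cosh p_a)$.
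\end{LEMMA}

\begin{proof}
Since $\xi/d=1+2\eps w_n/d$ at $y=y_n$, the functions $U$, $V$ and $W-1$ are polynomials in $w_n$ and $1/d$ without constant term. So for $a=n$ the coefficients of $(K_a)_{11}$, $(K_a)_{12}/y_a$ and $(K_a)_{22}/y_a^2$ are polynomials of the stated kind. By \eqref{dress} this property passes from $a+1$ to $a$. In that step the last two terms of $B'$ carry a factor $w_a$, which gives the value at $w=0$.
\end{proof}

Let $P_0\subseteq P$ be the set where $b$ has $n$ distinct roots in $(2,\infty)$. It is open and invariant under the flow. By Lemma~\ref{L:poly} it is non-empty: fix $p_1>\dots>p_n>0$ and take $w$ small. On $P_0$ we write the roots as $X_j=2\cosh\lambda_j$, where
\[
\lambda\in\mathfrak c=\{\lambda\in\bR^n\mid\lambda_1>\dots>\lambda_n>0\}.
\]
There $B$ has the $2n+2$ simple zeros $e^{\pm\lambda_j}$ and $\pm1$. Hence $\langle f\rangle=\sum_\zeta\rho(\zeta)f(\zeta)$, summed over these zeros. From \eqref{Kb} and \eqref{dress} we get
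\be\label{A1}
A(1)=(-1)^n(\alpha+\gamma),\qquad A(-1)=\gamma-\alpha.
\ee
So the weights are
\be\label{rho}
\begin{gathered}
\rho(e^{\pm\lambda_j})=\frac{A(e^{\mp\lambda_j})}{(X_j^2-4)\,b'(X_j)},\\
\rho(1)=\frac{\alpha+\gamma}{2\prod_j(X_j-2)},\qquad \rho(-1)=\frac{(-1)^n(\alpha-\gamma)}{2\prod_j(X_j+2)}.
\end{gathered}
\ee
The identity $\det K_1=R$ gives
\be\label{AA}
A(e^{\lambda_j})A(e^{-\lambda_j})=R(X_j).
\ee
By \eqref{ct}, \eqref{tau} and the Cauchy--Binet formula,
\be\label{CB}
\tau_k(t)=\sum_{|S|=k}\ \prod_{\zeta\in S}\rho(\zeta)e^{t(\zeta-1/\zeta)}\prod_{\{\zeta,\zeta'\}\subseteq S}\frac{(\zeta-\zeta')^2}{\zeta\zeta'}.
\ee
Here $S$ runs over the $k$-element sets of zeros of $B$, the last product is over two-element subsets, and the weights are taken at $t=0$. The formula for $\tau_k'$ is the same, with $\zeta\rho(\zeta)$ in place of $\rho(\zeta)$. For $k\leq n$, the set $S=\{e^{\pm\lambda_1},\dots,e^{\pm\lambda_k}\}$ carries the strictly fastest growing exponential as $t\to\pm\infty$.

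\begin{PROPOSITION}\label{P:incomplete}
If $R$ takes a negative value on $(2,\infty)$, then the flow of the one-sided chain is incomplete. In particular, this is so for \eqref{Pusztai} with any $\kappa<0$.
\end{PROPOSITION}

\begin{proof}
By Lemma~\ref{L:poly} there is a point of $P_0$ with $R(X_1)<0$. By \eqref{AA}, the weights $\rho(e^{\pm\lambda_1})$ have opposite signs there. So the right hand side of \eqref{CB} with $k=1$ changes sign, although it equals $e^{q_1(t)}$ as long as the trajectory exists. For \eqref{Pusztai} we have $R=(X^2-4)(\kappa X+1+\kappa^2)$.
\end{proof}

\begin{LEMMA}\label{L:spectrum}
If the right end is repulsive, then $P_0=P$, and all the weights $\rho(e^{\pm\lambda_j})$ are positive.
\end{LEMMA}

\begin{proof}
Now $R>0$ on $(2,\infty)$. So on $P_0$ the two weights $\rho(e^{\pm\lambda_j})$ are non-zero and have the same sign. The flow is complete by Proposition~\ref{P:complete}, and $\tau_k>0$ on $P$ for $k\leq n$ by Theorem~\ref{T:Toeplitz}. Letting $t\to\infty$ in \eqref{CB} gives $\rho(e^{\lambda_1})\cdots\rho(e^{\lambda_k})>0$ for each $k\leq n$. Hence these weights are positive on $P_0$. By \eqref{rho} this means
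\be\label{sign}
(-1)^{j-1}A(e^{\pm\lambda_j})>0.
\ee

Since $P$ is connected, it remains to show that $P_0$ is closed in $P$. At a limit point of $P_0$ the roots of $b$ satisfy $X_1\geq\dots\geq X_n\geq2$, and \eqref{AA} and the weak form of \eqref{sign} hold. If $X_j=X_{j+1}>2$, then $A(e^{\lambda_j})=0$, which contradicts $R(X_j)>0$.

Suppose that $X_n=2$. Then $(-1)^{n-1}A(1)\geq0$, so \eqref{A1} forces $\alpha=\gamma=0$. Thus $A=\Delta\tilde A$ with a real Laurent polynomial $\tilde A$. Divide $BC+AA^*=R$ by $\Delta^2$ and put $z=1$. Since $b(2)=0$, we get $-\tilde A(1)^2=2\mu+\nu$. But $2\mu+\nu>0$ for a repulsive end with $\alpha=\gamma=0$, a contradiction.
\end{proof}

For a repulsive end we can therefore define, on all of $P$, the real-analytic functions
\be\label{phi}
\varphi_j=\frac12\ln\frac{A(e^{-\lambda_j})}{A(e^{\lambda_j})}=\frac12\ln R(X_j)-\ln|A(e^{\lambda_j})|.
\ee
In terms of these,
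\be\label{rho2}
\rho(e^{\pm\lambda_j})=\frac{e^{\pm\varphi_j}\sqrt{R(X_j)}}{(X_j^2-4)\prod_{i\neq j}|X_i-X_j|}.
\ee

\begin{THEOREM}\label{T:AA}
For a one-sided chain with a repulsive end, the map $(\lambda,\varphi)\colon P\to\mathfrak c\times\bR^n$ is a real-analytic diffeomorphism. It satisfies
\be\label{can}
\{\lambda_j,\lambda_k\}=\{\varphi_j,\varphi_k\}=0,\qquad\{\varphi_j,\lambda_k\}=\delta_{j,k},\qquad H=\sum_{j=1}^n2\cosh\lambda_j.
\ee
Its inverse is given by \eqref{rho}, \eqref{rho2} and Theorem~\ref{T:Toeplitz}.
\end{THEOREM}

\begin{proof}
We start with the brackets. The $\lambda_j$ are in involution by Theorem~\ref{T:Liouville}. Apply \eqref{RE} to $K_1$ with $N=E_{11}$. Then $Q_{12}=0$ and
\[
Q_{11}=\frac{B(u)}4\Big(\frac{z+u}{u-z}+\frac{zu+1}{1-zu}\Big)=\frac{(z-z^{-1})B(u)}{2(u+u^{-1}-z-z^{-1})}=-Q_{11}^*.
\]
Put $A_j=A(e^{\lambda_j})$. The second line of \eqref{Z}, evaluated at the zero $z=e^{\lambda_j}$ of $B$, gives
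\[
\{A_j,B(u)\}=\frac{2\sinh(\lambda_j)A_jB(u)}{u+u^{-1}-X_j}.
\]
The left hand side also equals $-\sum_k\{A_j,X_k\}B(u)/(u+u^{-1}-X_k)$. Hence $\{A_j,\lambda_k\}=-\delta_{j,k}A_j$, and so $\{\varphi_j,\lambda_k\}=\delta_{j,k}$.

Next take $N=E_{21}$. By \eqref{Z} and \eqref{Q21},
\[
\{A(z),A(u)\}=\frac{zu}{1-zu}\big(B(u)C(z)-B(z)C(u)\big).
\]
This vanishes at $z=e^{\lambda_j}$, $u=e^{\lambda_k}$. For $j\neq k$, the additional terms in $\{A_j,A_k\}$ coming from the dependence of these arguments on the point of $P$ vanish too, because $\{A_j,\lambda_k\}=\{\lambda_j,A_k\}=\{\lambda_j,\lambda_k\}=0$. So $\{A_j,A_k\}=0$, and \eqref{can} follows. In particular, the map $(\lambda,\varphi)$ is a local diffeomorphism.

The pair $(\lambda,\varphi)$ determines all the weights, hence the moments $c_j$, and it determines $H$. So the map is injective by Theorem~\ref{T:Toeplitz}.

For surjectivity, consider the Hamiltonian flows of the $n$ elementary symmetric polynomials in $X_1,\dots,X_n$. They preserve $H$. By Proposition~\ref{P:complete} and the inequality $w_n\leq1/d(y_n)$, all the variables listed in Lemma~\ref{L:poly} stay bounded along them. By that lemma, so do the velocities of the $q_a$. Hence these flows are complete. They fix $\lambda$ and translate $\varphi$ in $n$ linearly independent directions. The image of our map is therefore of the form $\mathfrak c'\times\bR^n$ with $\mathfrak c'\subseteq\mathfrak c$.

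Take any $\lambda^0\in\mathfrak c$. By Lemma~\ref{L:poly}, $\lambda$ extends to a smooth function of $(p,w)$ near $(\lambda^0,0)$, with $\lambda(p,0)=p$. By the implicit function theorem, the equation $\lambda(p,w)=\lambda^0$ can be solved for $p$ for all small $w$. Choosing all $w_a$ small and positive gives a point of $P$. So $\mathfrak c'=\mathfrak c$.
\end{proof}

\subsection{Scattering and duality}
We keep the hypotheses of Theorem~\ref{T:AA}. Put $s(r)=\ln|2\sinh(r/2)|$ and
\[
S_a(\lambda)=\tfrac12\ln R(2\cosh\lambda_a)-2s(2\lambda_a)+\sum_{j<a}s(\lambda_j-\lambda_a)-\sum_{j>a}s(\lambda_j-\lambda_a)-\sum_{j\neq a}s(\lambda_j+\lambda_a).
\]

\begin{COROLLARY}\label{C:scatt}
The trajectory starting at the point with coordinates $(\lambda,\varphi)$ satisfies, for $1\leq a\leq n$ and $t\to\pm\infty$,
\be\label{asym}
q_a(t)=\pm(\varphi_a+2t\sinh\lambda_a)+S_a(\lambda)+o(1),\qquad p_a(t)=\pm\lambda_a+o(1).
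\ee
\end{COROLLARY}

\begin{proof}
Keeping the dominant terms in \eqref{CB}, we find
\[
\sigma_a=\frac{\tau_a}{\tau_{a-1}}\sim\rho(e^{\pm\lambda_a})\,e^{\pm2t\sinh\lambda_a}\prod_{j<a}e^{2s(\lambda_j-\lambda_a)},\qquad \frac{\chi_a}{\sigma_a}\to e^{\pm\lambda_a}.
\]
Insert \eqref{rho2}, and use $X_a^2-4=e^{2s(2\lambda_a)}$ and $|X_j-X_a|=e^{s(\lambda_j-\lambda_a)+s(\lambda_j+\lambda_a)}$. This proves \eqref{asym} for $a<n$. It also shows that $\sigma_n$ and $y_{n-1}$ tend to infinity. Since $\xi_n\leq2y_n$, we get $y_n\to\infty$. As $1/x_n$ is bounded, \eqref{eta-h} gives $\sigma_n/y_n\to1$ and $\chi_n/y_n-x_n\to0$. This settles the case $a=n$.
\end{proof}

Thus the scattering is factorized. The asymptotic momenta are reversed, and each shift $S_a$ is a sum of two-body terms and of a single boundary term, through which all the couplings enter.

\begin{COROLLARY}\label{C:Pu}
For the couplings \eqref{Pusztai} with $\kappa\geq0$, the eigenvalues of the $2n\times2n$ Lax matrix of \cite{Pu} are $e^{\pm\lambda_1},\dots,e^{\pm\lambda_n}$. In particular, its spectral invariants are in involution.
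\end{COROLLARY}

\begin{proof}
That matrix is isospectral along the flow by \cite[Theorem 3.3]{Pu}. By its definition it is a continuous function of the $x_a>0$ and the $w_a\geq0$, and at $w=0$ it equals $\diag(x_1,\dots,x_n,x_n^{-1},\dots,x_1^{-1})$. By \eqref{asym} we have $w\to0$ and $x_a\to e^{\lambda_a}$ as $t\to\infty$.
\end{proof}

We finally read Theorem~\ref{T:AA} backwards. By \eqref{sol1} and \eqref{sol2}, the functions $\tau_1,\dots,\tau_n$ depend only on $q$, and they form a coordinate system on the configuration space. This gives the dual system in the sense of \cite{R90}.

\begin{COROLLARY}
On $\mathfrak c\times\bR^n$, define $\tau_1,\dots,\tau_n$ by \eqref{CB} at $t=0$, with the weights \eqref{rho} and \eqref{rho2}. These functions are everywhere independent and in involution, and $(q,p)$ are global action-angle variables for them. The first of them is
\be\label{dual}
\tau_1=\sum_{j=1}^n\frac{2\cosh(\varphi_j)\sqrt{R(X_j)}}{(X_j^2-4)\prod_{i\neq j}|X_i-X_j|}
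+\frac{\alpha+\gamma}{2\prod_j(X_j-2)}+\frac{(-1)^n(\alpha-\gamma)}{2\prod_j(X_j+2)}.
\ee
\end{COROLLARY}

The Hamiltonian \eqref{dual} is a classical, hyperbolic analogue of the $t=0$ Macdonald--Koornwinder operator, which appears in \cite{DE} as the bispectral dual of the quantum chain. Duals of the non-relativistic chains of types $B$, $C$ and $D$ were constructed in \cite{SV}.

\section{Discussion}\label{S:disc}
The construction rests on one observation: a van Diejen boundary particle is a point of the cubic surface \eqref{cubic}, and this surface parametrizes the matrices in $\cK_1$ with prescribed determinant and prescribed values at $z=\pm1$. The Lax pair, the integrals and the solution algorithms follow from it for all values of the couplings.

Some questions are not answered here. Our Lax matrices are $2\times2$ and carry a spectral parameter, as in \cite{Su90}. We have not constructed large banded Lax matrices for general couplings. It was suggested in \cite{Pu} that these might arise as limits of Chalykh's Lax matrices \cite{Ch}. The weights $\rho(\pm1)$ in \eqref{rho} vanish simultaneously only when $\alpha=\gamma=0$. This suggests that in general an $LDU$ algorithm for the one-sided chain calls for matrices of size $2n+2$ rather than $2n$.

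Theorem~\ref{T:AA} covers only the one-sided repulsive chains. For the other one-sided chains Theorem~\ref{T:Toeplitz} still gives every trajectory, but the global structure of the phase space remains to be described. For two-sided chains, it would be desirable to solve the factorization problem \eqref{fact} in theta functions of the spectral curve $\Lambda^2-T\Lambda+R\bar R=0$.

\end{document}
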